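# Mass analyticity, QCD matching and elastic unitarity of one-loop quark scattering in the refined Gribov–Zwanziger framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete one-loop helicity amplitudes for distinct-flavor massless quark scattering in the refined Gribov–Zwanziger theory, for any compact simple gauge group and any massless quark content. Wu recently obtained the two-flavor SU(3) amplitude as a table of 144 coefficients, valid for distinct gluon poles with positive real part, and compared it with QCD numerically along one mass path. We reduce the amplitude to a few explicit integrals that involve the gluon propagator only at spacelike momenta. It therefore has a unique nonsingular continuation to every mass choice with a regular Euclidean propagator, including coalescent poles and the original Gribov–Zwanziger point. We prove that, after an explicit infrared conversion, it tends to the QCD hard amplitude at every nonexceptional angle. The error is $O(\lambda\ln^2\lambda)$ in a single squared-mass scale $\lambda$, uniformly over all hierarchies of nonnegative masses. We also prove elastic unitarity at this order and obtain the exact zero-energy limit.

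## I. Introduction

Restricting the Landau-gauge functional integral to the Gribov region introduces a mass scale into Yang–Mills perturbation theory [1]. The refined Gribov–Zwanziger (RGZ) action adds two condensate masses [2] and has a local BRST-invariant form [3]. Its gluon poles are generally complex. It is then not evident that an on-shell loop amplitude is well defined, that it returns to QCD at high energy, or that its imaginary part is the one required by unitarity.

Wu [4] calculated the one-loop amplitude for $qq'\to qq'$ in this theory, for SU(3) with two flavors, and verified its gauge-parameter independence. That result requires distinct squared pole masses with positive real parts. Its physical-region evaluation requires their phases to be at most $\pi/4$, whereas the lattice fit of Ref. [5] has phases near $70^\circ$. The comparison with QCD is a numerical extrapolation at three angles on one mass path, and it assumes soft and collinear factorization. Analytic matching, continuation to other masses and the optical theorem are left open there.

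We settle these three questions at one loop.

1. The full amplitude is Eq. (18), for any group and quark content. It is regular on the whole mass domain (3), outside which the Born term is already singular.
2. Its massless limit is Eq. (30). This gives the QCD hard coefficients of Ref. [6] at all nonexceptional angles, with an error bound. It covers every path with nonnegative masses and every scaling ray with negative $m^2$. No factorization is assumed.
3. Elastic unitarity, Eq. (43), holds on the whole domain.

The same representation gives the zero-energy limit, Eq. (44).

Several ingredients are taken from earlier work. The horizon function was expanded to cubic order in Ref. [7]. The one-loop RGZ gluon propagator was calculated in Ref. [8], where the nonlocal action served as a check. Longitudinal contractions are organized as in the pinch technique [9], and Abelian vertices and boxes with real masses are familiar from electroweak theory [10]. The idea of expressing a box through spacelike propagators comes from Borisyuk and Kobushkin's treatment of two-photon exchange [11]. The separation of hard and mass-dependent terms is known for spontaneously broken theories [12].

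We work in Landau gauge, as does the finite result of Ref. [4], and refer to Refs. [4,13] for gauge-parameter independence. All statements concern the virtual partonic amplitude. The derivations are analytic, and the few new numbers follow by substitution in closed formulas.

## II. Theory and conventions

### A. Action and mass domain

At vanishing gauge parameter and Stueckelberg regulator, the two transversality constraints in the local action of Ref. [4] set the Stueckelberg field to zero order by order. The Jacobian cancels the constraint determinant. The localizing fields are Gaussian and their determinants cancel. Integrating them out leaves the Euclidean Landau-gauge action

$$
S=S_{\rm YM}+S_{\rm FP}+S_q+\frac{m^2}{2}\int A^a_\mu A^a_\mu+\frac{z}{2C_A}\int{\rm tr}\left[A_\mu\frac{1}{-\partial^2+\mu^2+igA\cdot\partial}A_\mu\right].\tag{1}
$$

Here $z=m_G^4$, and $A_\mu=A_\mu^aT^a$ is in the adjoint representation. The massless Dirac quarks are minimally coupled. We write $T_f$ for the sum of their Dynkin indices, and $\beta_0=\frac{11}{3}C_A-\frac43T_f$. The transverse gluon propagator is $\mathcal D$, where

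$$
\begin{gathered}
G(x)=\frac1{x+\mu^2},\qquad \mathcal D(x)=\frac1{x+m^2+zG(x)}=\frac{x+\mu^2}{\Delta(x)},\qquad E(x)=1-x\mathcal D(x),\\
\Delta(x)=(x+m^2)(x+\mu^2)+z=(x+r_+)(x+r_-).
\end{gathered}\tag{2}
$$

Our mass domain is

$$
\mathfrak D=\{\mu^2\ge0,\ z\ge0,\ \Delta(x)>0\ \text{for all }x\ge0\}.\tag{3}
$$

The parameter $m^2$ may be negative. The last condition says that $r_\pm$ lie in the cut plane $\mathbb C\setminus(-\infty,0]$. If it fails and $z>0$, the Born term has a pole at some $t\le0$.

For a function $f$ holomorphic in the cut plane, define

$$
\langle f\rangle=\oint\frac{da}{2\pi i}\,\frac{a-\mu^2}{(a-r_+)(a-r_-)}\,f(a),\tag{4}
$$

with the contour enclosing $r_\pm$ and avoiding the cut. Then $\langle1\rangle=1$, $\langle a\rangle=m^2$ and $\langle(x+a)^{-1}\rangle=\mathcal D(x)$. Double brackets apply this operation to each of two squared masses $a,b$.

### B. Kinematics and Born term

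We use the mostly-plus metric, with $\{\gamma_\mu,\gamma_\nu\}=2g_{\mu\nu}$ and $\hat p=\gamma\cdot p$. The quark propagator is $-i\hat p/p^2$ and the quark–gluon vertex is $ig\gamma_\mu T^a$. For $q(p_1)q'(p_2)\to q(p_3)q'(p_4)$, set $q=p_1-p_3$, $Q^2=q^2=-t$, $s=-(p_1+p_2)^2$ and $u=Q^2-s$. We assume $0<Q^2<s$.

The scattered quarks belong to representations $R,R'$. Put $\bar C=C_R+C_{R'}$ and $\mathsf T=T^a_R\otimes T^a_{R'}$. With $j_\mu=\bar u_3\gamma_\mu u_1$ and $j'_\mu=\bar u_4\gamma_\mu u_2$, write

$$
\mathcal M_h=-g^2\,j\cdot j'\,\big[\mathcal D(Q^2)\,\mathsf T+a_s\mathcal A_h\big],\qquad a_s=\frac{g^2}{16\pi^2}.\tag{5}
$$

The label $h=+$ denotes equal helicities and $h=-$ opposite helicities. Reference [4] uses the opposite overall sign, which cancels in ratios.

Two internal gluons carry momenta $k_1+k_2=q$, and we set $k_0=-q$. A subscript $i$ on $\mathcal D$, $G$ or $E$ means evaluation at $k_i^2$. In $D=4-2\epsilon$ dimensions, define

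$$
x=k_1^2,\quad y=k_2^2,\quad c=\frac{x+y-Q^2}{2},\quad \Omega^2=xy-c^2,\quad \kappa=\frac{\Omega^2}{(D-1)Q^2}.\tag{6}
$$

From now on an unlabelled integral has the measure $e^{\gamma_E\epsilon}\mu_R^{2\epsilon}d^Dk_1/(i\pi^{D/2})$. Integrands that depend only on $x,y$ are Wick rotated. Finally, $L_v=\ln[(-v-i0)/\mu_R^2]$.

## III. One-loop construction

In this section $r_\pm$ are real, positive and distinct, so the ordinary Feynman prescription applies. Such masses include an open subset of $\mathfrak D$.

### A. Horizon vertices and self-energy

Since ${\rm tr}(T^aT^bT^c)=\frac i2C_Af^{abc}$, the cubic part of the last term in Eq. (1) is

$$
\tfrac{i}{4}gz\,f^{abc}\,[A^a(l_1)\cdot A^c(l_3)]\,[l_3\cdot A^b(l_2)]\,G(l_1^2)G(l_3^2).
$$

The Yang–Mills term is $igf^{abc}[A^a(l_1)\cdot A^c(l_3)][l_1\cdot A^b(l_2)]$. For transverse fields $l_3\cdot A(l_2)=-l_1\cdot A(l_2)$, so the two combine. For transverse polarizations $e_i$ and incoming momenta $k_i$, the full vertex is $igf^{a_1a_2a_0}V$, with

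$$
\begin{gathered}
V=2\big[w_{12}(e_1\cdot e_2)(e_0\cdot k_1)+w_{02}(e_2\cdot e_0)(e_1\cdot k_2)+w_{01}(e_0\cdot e_1)(e_2\cdot k_0)\big],\\
w_{ij}=1-\tfrac14zG_iG_j .
\end{gathered}\tag{7}
$$

The gluon bubble is $-\frac{C_A}{2(D-1)}\int\mathcal D_1\mathcal D_2\sum V^2$. To sum over polarizations, choose each $e_i$ either in the plane of the momenta or normal to it. If only $e_i$ is in the plane, the other two must coincide, and $V^2=4\Omega^2w_{jk}^2/k_i^2$. There are $D-2$ such choices for each $i$. If all three are in the plane, then $V^2=4\Omega^2W^2/(Q^2xy)$, where $W=\sum_{i<j}w_{ij}\,k_i\cdot k_j$. All other choices give zero.

The quartic horizon term is

$$
\frac{g^2z}{2C_A}{\rm tr}(T^aT^bT^cT^d)\,[A^a(l_1)\cdot A^d(l_4)]\,[A^b(l_2)\cdot l_{34}]\,[A^c(l_3)\cdot l_4]\,G(l_1^2)G(l_{34}^2)G(l_4^2),\tag{8}
$$

where $l_{34}=l_3+l_4$. The contractions (12) and (34) vanish because they set $l_{34}=0$. The contractions (14) and (23) have color trace $C_A^2$. The contractions (13) and (24) are equal and have color trace $C_A^2/2$. These traces hold for every simple group.

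Adding the usual Yang–Mills tadpole, ghost loop and quark loop gives $\mathcal D_0^{-1}\to\mathcal D_0^{-1}+a_s\Pi$, with

$$
\begin{aligned}
\Pi={}&C_A\int\Big\{-2\kappa\,\mathcal D_1\mathcal D_2\Big[(D-2)\Big(w_{12}^2+\frac{Q^2}{x}w_{02}^2+\frac{Q^2}{y}w_{01}^2\Big)+\frac{W^2}{xy}\Big]\\
&\qquad+z\kappa\,\mathcal D_1G_2\Big[(D-1)\Big(G_1^2+\frac{Q^2}{x}G_0^2\Big)+G_0G_1\frac{q\cdot k_1}{x}\Big]\\
&\qquad+\frac{(D-1)^2}{D}\mathcal D_1+\frac{\kappa}{xy}\Big\}+\frac43T_fQ^2\Big(\frac1\epsilon+\frac53-L_t\Big).
\end{aligned}\tag{9}
$$

The three terms on the second line come from (14), (23) and (13)+(24), in that order.

### B. Vertex corrections and external residues

Let $l=p_1-k_1$, $d_1=l^2$ and $\Theta_{\mu\nu}=\bar u_3\gamma_\nu\hat l\gamma_\mu u_1/d_1$. The Dirac equation gives $k_1^\mu\Theta_{\mu\nu}=-j_\nu$ and $\Theta_{\mu\nu}k_2^\nu=j_\mu$. Attaching both transverse projectors therefore produces

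$$
\Theta^{\rm T}_{\mu\nu}=\Theta_{\mu\nu}+\frac{k_{1\mu}j_\nu}{x}-\frac{j_\mu k_{2\nu}}{y}+\frac{k_{1\mu}k_{2\nu}}{xy}\,j\cdot k_1 .\tag{10}
$$

Each non-Abelian vertex multiplies the Born term by $\frac12a_sC_A\mathcal N$. With $e=j'$,

$$
\mathcal N\,j\cdot e=2\int\mathcal D_1\mathcal D_2\,\Theta^{\rm T}_{\mu\nu}\big[w_{12}g^{\mu\nu}e\cdot k_1+w_{02}q^\mu e^\nu-w_{01}e^\mu q^\nu\big].
$$

In terms without a quark denominator, $(j\cdot k_1)(e\cdot k_1)$ averages to $\kappa\,j\cdot e$, and $d_1$ averages to $c$. In the other terms, $j\cdot k_1$ involves only the component $k_T$ orthogonal to $p_1,p_3$. Odd powers of $k_T$ drop out, and $k_T^2=d_1+(d_1-x)(d_1-y)/Q^2$. Hence, under the integral,

$$
\begin{aligned}
g^{\mu\nu}\Theta^{\rm T}_{\mu\nu}\,e\cdot k_1&\to j\cdot e\Big[\frac{xy}{Q^2d_1}-\frac c{Q^2}+\frac{(x+y+Q^2)\kappa}{2xy}\Big],\\
-e^\mu\Theta^{\rm T}_{\mu\nu}q^\nu&\to j\cdot e\Big[\frac{x}{d_1}-1+\frac{q\cdot k_2}{y}\Big(1-\frac\kappa x\Big)\Big].
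\end{aligned}\tag{11}
$$

The $w_{02}$ term is the mirror image of the second line and has the same integral.

We isolate a convergent triangle by writing $x\mathcal D_1=1-E_1$ and $y\mathcal D_2=1-E_2$. The remainders are bubbles at null momentum, for which $\int f(x)/d_1=\int f(y)/d_1=\int f(x)/x$. Also $\int E_1/x=-\int\mathcal D_1$. With $\mathcal T[H]=\int H/d_1$, the result is

$$
\begin{aligned}
\mathcal N={}&2\mathcal T[H_N]+4\int\mathcal D_1\Big(\frac1x+\frac1{Q^2}\Big)\\
&+2\int\mathcal D_1\mathcal D_2\Big\{w_{12}\Big[\frac{(x+y+Q^2)\kappa}{2xy}-\frac c{Q^2}\Big]+2w_{01}\Big[\frac{q\cdot k_2}{y}\Big(1-\frac\kappa x\Big)-1\Big]\Big\},\\
H_N={}&\frac{E_1E_2}{Q^2}-2E_1\mathcal D_2-\frac z4\,xG_1\Big(\frac{yG_2}{Q^2}+2G_0\Big)\mathcal D_1\mathcal D_2 .
\end{aligned}\tag{12}
$$

For a vector boson of squared mass $a$, the Abelian vertex subtracted at $q=0$ is the known function [10]

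$$
\Lambda(a)=-\frac72+2\rho+(2\rho-3)\ln\rho+2(1-\rho)^2\Big[{\rm Li}_2\Big(1-\frac1\rho\Big)-\frac{\pi^2}6\Big],\qquad\rho=\frac a{Q^2}.\tag{13}
$$

The longitudinal part of the projector adds only the constant $-\int\mathcal D_1/x$. The Landau-gauge vertex at $q=0$ is thus $[(D-2)^2/D-1]\int\mathcal D_1/x=-\frac32$. Its color factor is $C_R-C_A/2$. By the Abelian Ward identity, the two residues on the same line contribute $+\frac32C_R$. Both lines together multiply the Born term by $a_s[(\bar C-C_A)\langle\Lambda\rangle+\frac32C_A]$.

### C. Boxes

The direct and crossed boxes have color factors $\mathsf T^2$ and $\mathsf T'=\mathsf T^2+\frac12C_A\mathsf T$. The last three terms of Eq. (10) cancel the quark propagator on the second line. They contribute $(\mathsf T^2-\mathsf T')\mathcal P$ to $\mathcal A_h$, where

$$
\mathcal P=\int\mathcal D_1\mathcal D_2\,\frac{x+y-\kappa}{xy}.\tag{14}
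$$

The remaining boxes converge, so four-dimensional spinor identities apply. Put $l'=p_2+k_1$ and $d_2=l'^2$. The direct box is $\mathsf T^2\langle\!\langle X_h(s)\rangle\!\rangle$, where

$$
X_h=\int \frac{N_h}{(x+a)(y+b)d_1d_2}.
$$

The Chisholm identities give $N_+=4\,l\cdot l'$ and $N_-=4(j\cdot l')(j'\cdot l)/j\cdot j'$. Up to a parity-odd term that integrates to zero, the latter equals $u^{-2}{\rm tr}(\hat p_3\hat l'\hat p_1\hat p_4\hat l\hat p_2)$. In terms of denominators,

$$
\begin{aligned}
N_+={}&-2(s+d_1+d_2),\\
-u^2N_-={}&s[(x+y-s)^2+u^2]+2uxy-2[su+(s+Q^2)c](d_1+d_2)\\
&+2sd_1d_2+Q^2(d_1^2+d_2^2).
\end{aligned}\tag{15}
$$

Two vector reductions suffice:

$$
\begin{aligned}
Q^2d_2&\to2sc+(u-s)d_1&&\text{if the other factors do not depend on }d_2,\\
sx&\to sQ^2+(s-2Q^2)y+Q^2(d_1+d_2)&&\text{if they do not depend on }x .
\end{aligned}\tag{16}
$$

The first projects $p_2$ onto the plane of $p_1,p_3$. The second projects $q$ onto the plane of $p_3,p_4$. We use these rules and their mirror images. The bubbles at null momentum then cancel. Writing $v$ for $s$ and $\bar v=Q^2-v$, we obtain

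$$
\begin{aligned}
X_+(v)={}&-2v\,\mathcal I-4\mathcal T,\\
X_-(v)={}&-\frac1{\bar v^2}\Big\{\big[v(v+a+b)^2+v\bar v^2+2\bar vab\big]\mathcal I+v(\bar v-v-a-b)(\mathcal C_a+\mathcal C_b)\\
&\qquad+2\big[v^2+\bar v^2+Q^2(a+b)\big]\mathcal T+2\bar v\,\mathcal B\Big\}.
\end{aligned}\tag{17}
$$

With $H_{ab}=1/[(x+a)(y+b)]$, the scalar functions are

$$
\mathcal I=\int\frac{H_{ab}}{d_1d_2},\quad\mathcal T=\int\frac{H_{ab}}{d_1},\quad\mathcal C_a=\int\frac1{(x+a)d_1d_2},\quad\mathcal B=\int\Big(H_{ab}-\frac1{d_1d_2}\Big).
$$

The crossed box follows from $p_2\leftrightarrow-p_4$, which reverses the internal quark momentum and exchanges the two Chisholm identities. It equals $-\mathsf T'\langle\!\langle X_{-h}(u)\rangle\!\rangle$.

### D. Assembly and the UV pole

The complete one-loop coefficient is

$$
\boxed{\begin{aligned}
\mathcal A_h&=\mathsf T\,F+\mathsf T^2\langle\!\langle X_h(s)\rangle\!\rangle-\mathsf T'\langle\!\langle X_{-h}(u)\rangle\!\rangle,\\
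F&=\mathcal D_0\big[(\bar C-C_A)\langle\Lambda\rangle+C_A(\tfrac32+\mathcal N)\big]-\tfrac12C_A\mathcal P-\mathcal D_0^2\,\Pi .
\end{aligned}}\tag{18}
$$

Only $\mathcal N$ and $\Pi$ diverge. Expanding their integrands at large momentum gives

$$
F\big|_{\rm pole}=\frac1\epsilon\Big\{\frac32C_A\mathcal D_0-\mathcal D_0^2\Big[\Big(\frac43T_f-\frac{13}6C_A\Big)Q^2+\frac34C_A\big(m^2+zQ^2G_0^2\big)\Big]\Big\}.\tag{19}
$$

This is cancelled by the standard parameter counterterms [2,4] in the Born term. In units of $a_s/\epsilon$ they are

$$
\frac{\delta g}{g}=-\frac{\beta_0}{2},\qquad\frac{\delta m^2}{m^2}=\frac{\delta z}{z}=\frac43T_f-\frac{35}{12}C_A,\qquad\frac{\delta\mu^2}{\mu^2}=-\frac34C_A .
$$

Below, $F$, $\mathcal N$ and $\Pi$ denote $\overline{\rm MS}$ finite parts.

## IV. Scalar functions and analytic domain

### A. Spacelike kernels

Two of the scalar functions are elementary. With $L=\ln a-\ln(-v-i0)$,

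$$
\begin{aligned}
-v\,\mathcal C_a&=\frac{L^2}2+\frac{\pi^2}3-{\rm Li}_2\Big(-\frac av\Big)-L\ln\Big(1+\frac av\Big),\\
\mathcal B&=L_v-L_t+\int\Big(H_{ab}-\frac1{xy}\Big).
\end{aligned}\tag{20}
$$

Both are holomorphic in the masses on the cut plane, as is $\Lambda$. For $v<0$, the apparent cuts of the last two terms of $\mathcal C_a$ at $a>-v$ cancel.

For the other two functions, introduce $\chi=c/\sqrt{xy}$ and $\chi_0=\sqrt{1-Q^2/v}$. Set $\phi=\arccos\chi$ for $|\chi|\le1$, $\phi=\pi$ for $\chi<-1$, and $\phi=0$ for $\chi>1$. We now show that, for both $v=u$ and $v=s$,

$$
\int\frac H{d_1}=\frac1{\pi Q^2}\int_0^\infty\! dx\,dy\;\phi\,H,\qquad
\int\frac H{d_1d_2}=-\frac1v\int_0^\infty\!\frac{dx\,dy}{\sqrt{xy}}\,K(\chi)\,H,\tag{21}
$$

$$
K(\chi)=\frac{\theta(1-\chi^2)}\pi\int_0^{\sqrt{1-\chi^2}}\frac{d\sigma}{\chi_0^2-\chi^2-\sigma^2+i0}+\frac{\theta(-\chi-\chi_0)}{\sqrt{\chi^2-\chi_0^2}} .\tag{22}
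$$

Here $H=H_{ab}$ with $a,b>0$. Sums and mass derivatives of such functions are then also allowed. Convergent combinations with polynomial numerators follow by inserting $M^4/[(x+M)(y+M)]^2$ and letting $M\to\infty$.

Begin with the crossed box, $v=u$. Write $k_1=q/2+k$, $P=(p_1+p_3)/2$ and $P'=(p_2+p_4)/2$. The quark denominators are $c-2P\cdot k$ and $c-2P'\cdot k$. A Feynman parameter $\xi$ combines them into $c-2P_\xi\cdot k$, where

$$
P_\xi\cdot q=0,\qquad P_\xi^2=-\tfrac14\nu^2Q^2,\qquad\nu^2=1-4\xi(1-\xi)v/Q^2\ge1 .
$$

Choose the rest frame of $P_\xi$, with $q$ along the third axis. Add a small constant $\delta\ge0$ to the denominator, which becomes $c+\delta+\nu Qk^0$, and rotate $k^0$ to the imaginary axis.

On that axis the measure is $\Omega\,dx\,dy\,d\cos\vartheta/(2\pi Q^2)$, with $Qk^0=i\Omega\cos\vartheta$. The angular integral gives an arctangent.

The gluon poles are never crossed, because $q^0=0$. One quark pole is crossed. It lies at $k^0=\nu Q/2-\omega$, where $\omega$ is the on-shell energy of the combined propagator, and it contributes when $\omega<\nu Q/2$. Its residue gives $\int d^3k\,H/(\pi\omega)=2\int d\omega\,dk_3\,H$. On this pole $dx\,dy=2\nu Q^2d\omega\,dk_3$. The two contributions add to

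$$
\int\frac{H}{c+\delta+\nu Qk^0}=\frac1{\pi\nu Q^2}\Big[\int_{x,y>0,\ |\chi|<1}\!dx\,dy\,H\arctan\frac{\nu\Omega}{c+\delta}+\pi\int_{\Sigma_\delta}\!dx\,dy\,H\Big].\tag{23}
$$

The region $\Sigma_\delta$ is the positive-energy branch of $c+\delta<0$, $(c+\delta)^2+\nu^2\Omega^2>0$. The second inequality says that the remaining two components of $k$ are real. At $\delta=0$ this branch is the one with $x,y>0$.

Taking $\nu=1$ and $\delta=0$ proves the triangle formula. For the box, apply $-\partial_\delta$ at $\delta=0$. The jump of the arctangent at $c=0$ cancels the edge of $\Sigma_\delta$. What remains is $\Omega/[\pi Q^2(c^2+\nu^2\Omega^2)]$ for $|\chi|<1$, and the Dirac term $\delta(c+\nu|\Omega|)/(\nu Q^2)$ for $\chi<-1$. Integration over $\xi$ gives the two terms of Eq. (22), with $\sigma=|2\xi-1|\sqrt{1-\chi^2}$ in the first.

To reach $v=s$, change variables to $x,y=Q^2e^{\pm\tau}/[2(\cosh\tau-\chi)]$. Then $-v\mathcal I=\int_{-\infty}^1K\varrho\,d\chi$, where

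$$
\varrho(\chi)=\int_{-\infty}^\infty\frac{4Q^2\,d\tau}{[Q^2e^{\tau}+2a(\cosh\tau-\chi)]\,[Q^2e^{-\tau}+2b(\cosh\tau-\chi)]}.\tag{24}
$$

For $a,b>0$ this function is holomorphic off $[1,\infty)$ and falls as $\ln|\chi|/\chi^2$. The second term of $K$ contributes $\int_0^\infty d\psi\,\varrho(-\chi_0\cosh\psi)$, which is analytic for ${\rm Re}\,\chi_0>0$. The first term is analytic for $\chi_0^2\notin[0,1]$. Both therefore continue through the upper half of the $v$ plane to $s+i0$. This proves Eq. (21).

The $\sigma$ integral is $|\chi^2-\chi_0^2|^{-1/2}$ times a bounded arctangent or logarithm. Thus

$$
|K(\chi)|\le{\rm const}\times|\chi^2-\chi_0^2|^{-1/2},\tag{25}
$$

uniformly for $Q^2/s$ in compact subsets of $(0,1)$. Both integrals in Eq. (21) converge absolutely.

### B. Continuation in the masses

The kernels in Eq. (21) do not depend on the masses and are supported on $x,y\ge0$. It follows that $\mathcal T$ and $\mathcal I$, and hence $X_\pm$, are holomorphic for $a,b$ anywhere in the cut plane. The weight in Eq. (4) is rational in $m^2,\mu^2,z$, so nothing singular happens at $r_+=r_-$.

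The other integrals in Eq. (18) are Euclidean. For $\mu^2>0$ their integrands are analytic in the masses throughout $\mathfrak D$, and so are their UV subtractions. To include $\mu^2=0$, note that $\kappa\le\min(x,y)/(D-1)$ and $G_1\le1/x$. Moreover, $G_1$ enters $W$ with a factor $O(\sqrt x)$. Near $k_1=0$, every term with an explicit $z$ in the Euclidean integrals of Eqs. (9) and (12) is therefore bounded by

$$
{\rm const}\times z\,\mathcal D_1\,(G_1+x^{-1/2}).\tag{26}
$$

The mirror bound holds near $k_2=0$. Since $\mathcal DG=1/\Delta$, these bounds are integrable.

We conclude that *Eq. (18) is finite and continuous on all of $\mathfrak D$, and real-analytic in the masses wherever $\mu^2>0$*. The interior of $\mathfrak D$ is connected, because it is the region where $m^2$ exceeds a continuous function of $\mu^2$ and $z$. Equation (18) is thus the unique continuation of the ordinary Feynman amplitude at fixed physical momenta.

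This agrees with the prescription of Ref. [4] where both apply. Let ${\rm Re}\,a,{\rm Re}\,b>0$, $A=\xi a+(1-\xi)b$ and $B=A+\xi(1-\xi)Q^2$. Normalizing the two gluon Feynman parameters to unit sum gives

$$
\mathcal I=\int_0^1\!d\xi\int_0^\infty\!\frac{d\alpha\,d\beta}{[B+A(\alpha+\beta)-v\alpha\beta]^2}=\int_0^1\!d\xi\,\frac{\ln B+\ln(-v-i0)-2\ln A}{-vB-A^2}.\tag{27}
$$

Since $|2\arg A-\arg B|<\pi$, each zero of the denominator is a zero of the numerator. The continuations in $v$ and in the masses therefore commute in this region.

## V. The QCD boundary

### A. The matching formula

Let $\bar M(x)=|m^2|+zG(x)$. Define a squared-mass scale $\lambda>0$, and impose a lower bound with a fixed constant $\varepsilon>0$:

$$
\bar M(\lambda)=\lambda,\qquad x+m^2+zG(x)\ge\varepsilon\,[x+\bar M(x)]\quad\text{for all }x>0 .\tag{28}
$$

For $m^2\ge0$ the bound holds with $\varepsilon=1$, whatever the mass hierarchy, and $\lambda$ is the scale $Q_{1/2}^2$ of Ref. [4]. Every other point of $\mathfrak D$ satisfies it with some $\varepsilon$, which is unchanged by a common rescaling of the masses.

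The masses survive in the limit only through two moments,

$$
\begin{aligned}
\ell&=\Big\langle\ln\frac a{\mu_R^2}\Big\rangle=\int_0^\infty\!dx\Big[\frac1{x+\mu_R^2}-\mathcal D(x)\Big],\\
\ell_2&=\Big\langle\ln^2\frac a{\mu_R^2}\Big\rangle=2\int_0^\infty\!dx\,\ln\frac x{\mu_R^2}\Big[\frac1{x+\mu_R^2}-\mathcal D(x)\Big].
\end{aligned}\tag{29}
$$

*Fix $\varepsilon$ and an upper bound on $\mu^2/Q^2$. Let $Q^2/s$ and $\mu_R^2/Q^2$ range over compact subsets of $(0,1)$ and $(0,\infty)$. Then, uniformly as $\lambda/Q^2\to0$,*

$$
\boxed{Q^2\mathcal A_h=\mathsf Z+\mathsf H_h+O\Big(\frac\lambda{Q^2}\ln^2\frac\lambda{Q^2}\Big).}\tag{30}
$$

The terms on the right are

$$
\begin{aligned}
\mathsf Z={}&-\ell\,\Gamma+\bar C\,\mathsf T\Big[-\ell_2+(2L_t-3)\ell+\frac92-\frac{5\pi^2}6\Big],\\
\mathsf H_h={}&L_t\Gamma+\mathsf T\Big[\bar C\Big(-L_t^2+3L_t-8+\frac{\pi^2}6\Big)+C_A\Big(\frac{10}3+\pi^2\Big)+\beta_0\Big(\frac53-L_t\Big)\Big]\\
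&-\delta_{h,+}\mathsf T'Y_u+\delta_{h,-}\mathsf T^2Y_s,\\
\Gamma={}&4(L_s-L_u)\mathsf T^2+2C_A(L_t-L_u)\mathsf T,\\
Y_v={}&\frac{\bar v^2-v^2}{\bar v^2}U_v+\frac{2t}{\bar v}(L_v-L_t),\qquad U_v=(L_v-L_t)^2+\pi^2 .
\end{aligned}\tag{31}
$$

For fundamental SU($N_c$) quarks, $\bar C=2C_F$ and $\mathsf T^2=\frac{C_F}{2N_c}\mathbf 1-\frac1{N_c}\mathsf T$. The octet and singlet parts of $\mathsf H_\pm$ are then exactly the four QCD hard coefficients in Sec. 4.1 of Ref. [6]. In that reference $Y_u$ is called $Z(s,t,u)$ and $Y_s$ is called $Z(u,t,s)$. On the mass path of Ref. [4], $\mathsf Z$ reduces to the conversion assumed there.

In the proof we set $Q=1$. The symbol $\lesssim$ hides a constant that is uniform under the stated conditions, and $\simeq$ means equality up to $O(\lambda\ln^2\lambda)$.

### B. Uniform estimates

The function $\bar M$ is nonincreasing, so $x+\bar M(x)\ge\max(x,\lambda)$. Also $|m^2|\le\lambda$ and $z\le\lambda(\lambda+\mu^2)\lesssim\lambda$. Equation (28) then gives

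$$
\mathcal D\lesssim\frac1{x+\lambda},\qquad |E|+zG\mathcal D+\Big|\Big\langle\frac{a^2}{x+a}\Big\rangle\Big|\lesssim\frac\lambda{x+\lambda}.\tag{32}
$$

Here we used $\langle a/(x+a)\rangle=E$ and $\langle a^2/(x+a)\rangle=m^2E-zxG\mathcal D$. Consequently $\ell=O(\ln\lambda)$, $\ell_2=O(\ln^2\lambda)$, $\mathcal D_0=1+O(\lambda)$, and

$$
\Big|\mathcal D_1\mathcal D_2-\frac1{xy}\Big|=\Big|\frac{E_2}{xy}+\frac{E_1\mathcal D_2}x\Big|\lesssim\frac\lambda{xy}\Big(\frac1{x+\lambda}+\frac1{y+\lambda}\Big).\tag{33}
$$

Three estimates follow.

*(a) One gluon line.* Suppose that near $a=0$ one has $f(a)=a\sum_{n\le2}f_n(a)\ln^na$, with holomorphic $f_n$. Suppose also that $f$ grows at most like a power of a logarithm on the cut and at infinity. Subtract $1/a$ from the weight in Eq. (4), which does not change the integral, and collapse the contour onto the cut. This gives

$$
|\langle f\rangle|\le\frac1{2\pi}\int_0^\infty\frac{dx}x\,|E(x)|\,|{\rm Disc}\,f(-x)|\lesssim\lambda\ln^2\lambda .\tag{34}
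$$

Apply this to the remainders of the small-mass expansions of Eqs. (13) and (20). With $\mathcal L_v=\ell_2-2\ell L_v+L_v^2$,

$$
\begin{gathered}
-2v\langle\mathcal C_a\rangle\simeq\mathcal L_v+\frac{2\pi^2}3,\qquad\langle a\,\mathcal C_a\rangle\simeq0,\\
\langle\Lambda\rangle\simeq-\mathcal L_t+3(L_t-\ell)-\frac72-\frac{2\pi^2}3 .
\end{gathered}\tag{35}
$$

*(b) Triangles and boxes.* If $|H|\le1/[(x+\lambda)(y+\lambda)]$, both integrals in Eq. (21) are $O(\ln^2\lambda)$. For the triangle, this holds because $\phi$ is bounded and supported on $|\sqrt x-\sqrt y|<1$. For the box, take $a=b=\lambda$ in Eq. (24). The denominator is at least $1+4\lambda\cosh\tau(\cosh\tau-\chi)$. Hence $\varrho\lesssim|\ln\lambda|$ everywhere, and $\varrho\le\pi/(\lambda|\chi|)$ for $\chi<0$. Equation (25) completes the bound.

By Eq. (32), any term in which $\mathcal I$ or $\mathcal T$ is multiplied by $a$, $b$, $a^2$, $b^2$ or $ab$ therefore has average $\simeq0$. Likewise $\mathcal T[H_N]\simeq0$.

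*(c) Euclidean integrals.* Let $\mathcal R$ be a mass-independent rational function, bounded at bounded momentum and $O(k^2)$ at infinity. Then the finite parts of $\int\mathcal D_1\mathcal D_2\mathcal R$ and $\int\mathcal R/(xy)$ differ by $O(\lambda\ln\lambda)$. For $x\le9$ this follows from Eq. (33). For $x>9$, use $\mathcal D=1/x-m^2/x^2+O(\lambda/x^3)$. The terms linear in $m^2$ have finite part $O(m^2)$, and the remainder converges and is $O(\lambda)$. In particular, $\langle\!\langle\mathcal B\rangle\!\rangle\simeq L_v-L_t$.

### C. Boxes

We exchange $\mathcal I$ for an integral that has no mass singularity. Let $k_n$ be the component of $k_1$ normal to all external momenta, and set $\mathcal J=\int k_n^2H_{ab}/(d_1d_2)$. The Gram identity is

$$
4v\bar vQ^2k_n^2=4v\bar v\,\Omega^2+Q^4\big[(c-d_1)^2+(c-d_2)^2\big]+2Q^2(v-\bar v)(c-d_1)(c-d_2).
$$

The first rule in Eq. (16) turns it into

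$$
\frac{k_n^2}{d_1d_2}\to\frac{\bar vxy+vc^2}{\bar vQ^2\,d_1d_2}-\frac c{\bar v\,d_1}.\tag{36}
$$

With $\Sigma=Q^2+a+b$, the second rule then gives the exact identity

$$
4Q^2\bar v\,\mathcal J=(v\Sigma^2+4\bar vab)\mathcal I-(v\Sigma+2\bar va)\mathcal C_a-(v\Sigma+2\bar vb)\mathcal C_b+2Q^2\Sigma\,\mathcal T .\tag{37}
$$

Inserting Eq. (21) into Eq. (36) gives instead

$$
\langle\!\langle\mathcal J\rangle\!\rangle=-\frac1{\bar vQ^2}\int_0^\infty\!dx\,dy\,\sqrt{xy}\,\Big[(\chi^2-\chi_0^2)K+\frac{\chi\phi}\pi\Big]\mathcal D_1\mathcal D_2 .\tag{38}
$$

The bracket vanishes for $\chi>1$ and is locally bounded by Eq. (25). At large negative $\chi$ it equals $\sqrt{\chi^2-\chi_0^2}-|\chi|$. It is therefore $\lesssim1/(1+|\chi|)$.

Let $\mathcal J_0$ be Eq. (38) with $\mathcal D_1\mathcal D_2$ replaced by $1/(xy)$. Equation (33) yields

$$
|\langle\!\langle\mathcal J\rangle\!\rangle-\mathcal J_0|\lesssim\int_0^\infty\frac{\lambda\,dx}{x+\lambda}\int_{|\sqrt x-\sqrt y|<1}\frac{dy}{\sqrt{xy}+|c|}\lesssim\lambda\ln^2\lambda .
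$$

The last step holds because the inner integral is $O(|\ln x|)$ at small $x$, $O(x^{-1/2})$ at large $x$, and bounded in between.

For $v<0$, Feynman parameters identify $\mathcal J_0$ with half of the massless six-dimensional box [14]:

$$
\mathcal J_0=\frac12\int\frac{d^4\alpha\;\delta(1-\sum\alpha_i)}{Q^2\alpha_1\alpha_2-v\alpha_3\alpha_4}=\frac{U_v}{4\bar v}.
$$

This equality continues to $v=s+i0$ as in Sec. IV A.

Now average Eq. (37) and use (a) and (b). The result is $\langle\!\langle v\mathcal I+2\mathcal T\rangle\!\rangle\simeq2v\langle\mathcal C_a\rangle+U_v$. This is the only combination of $\mathcal I$ and $\mathcal T$ that survives in Eq. (17). Hence

$$
\langle\!\langle X_+(v)\rangle\!\rangle\simeq2\mathcal L_v+\frac{4\pi^2}3-2U_v,\qquad\langle\!\langle X_-(v)-X_+(v)\rangle\!\rangle\simeq Y_v .\tag{39}
$$

### D. The Born color structure

Consider first the terms with an explicit $z$ in the Euclidean integrals. By Eqs. (26) and (32), the regions of small $k_1$ or $k_2$ contribute $O(\lambda)$. The rest is $O(z)$ after UV subtraction. We may thus set $w_{ij}=1$ and drop the second line of Eq. (9). The finite part of $\int\mathcal D_1$ is also negligible, by the splitting used in (c).

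Estimate (c) applies to all remaining terms but two. The first is $q\cdot k_2/y$ in Eq. (12), which is $O(y^{-1/2})$. In the decomposition (33), the term $E_1\mathcal D_2/x$ still contributes $O(\lambda)$ near $k_2=0$. In the term $E_2/(xy)$, averaging over $k_2\to-k_2$ makes $q\cdot k_2/(xy)$ bounded. Estimate (c) therefore holds here too.

The second exception is $2\int\mathcal D_1\mathcal D_2/x$ in $\mathcal P$. Replacing $\mathcal D_2$ by $1/y$ costs $O(\lambda\ln\lambda)$. The angular average of $1/y$ is $1/\max(x,1)$, so

$$
\int\frac{\mathcal D_1\mathcal D_2}{x}\simeq\int_0^\infty\frac{\mathcal D(x)\,dx}{\max(x,1)}\simeq1+L_t-\ell .
$$

Only massless bubbles remain. For a polynomial $p=\sum p_{mn}x^my^n$, the standard one-loop formula gives

$$
\int\frac p{x^2y^2}=b_0\big[(D-3)(D-6)p_{00}-(D-3)(p_{10}+p_{01})+p_{11}\big],\qquad b_0=\frac1\epsilon+2-L_t .\tag{40}
$$

The second line of Eq. (12) becomes $\frac14(18-7D)b_0$. The $\kappa$ integral in $\mathcal P$ becomes $\frac14(4-D)b_0=\frac12$. The integral in Eq. (9) becomes $-\frac{7D^2-19D+16}{8(D-1)}b_0$. Together with $\int\mathcal D_1/x=1/\epsilon+1-\ell$, these give

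$$
\begin{gathered}
\mathcal N\simeq\frac52+\frac52L_t-4\ell,\qquad\mathcal P\simeq\frac32+2L_t-2\ell,\\
-\Pi\simeq C_A\Big(\frac{97}{36}-\frac{13}6L_t\Big)-\frac43T_f\Big(\frac53-L_t\Big).
\end{gathered}\tag{41}
$$

Combining this with Eq. (35), we find

$$
F\simeq\bar C\Big[-\mathcal L_t+3(L_t-\ell)-\frac72-\frac{2\pi^2}3\Big]+C_A\Big(\mathcal L_t+\frac{2\pi^2}3+\frac{10}3\Big)+\beta_0\Big(\frac53-L_t\Big).
$$

Insert this expression and Eq. (39) into Eq. (18). The terms proportional to $C_A\ell_2$ cancel, and the rest is $\mathsf Z+\mathsf H_h$. This proves Eq. (30).

## VI. Physical interpretation

### A. Elastic unitarity

For positive $a,b$, the only $s$-channel cut of the direct box passes through the two quarks. The cutting rule [15] reads

$$
\frac{X_h(s;a,b)-X_h(s;a^*,b^*)^*}{2i}=\pi\int\frac{d^2n}{4\pi}\,\frac{N_h}{(x+a)(y+b)},\tag{42}
$$

where $n$ is the direction of the intermediate quarks in their center-of-mass frame.

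On this cut $0\le x,y\le s$, so the right side is holomorphic for $a,b$ in the cut plane. By Sec. IV, so is the left side. Equation (42) therefore holds for all such masses. The same reasoning shows that the corresponding difference vanishes for $X_h(u)$ and for $\Lambda$.

The operation (4) commutes with complex conjugation, and the other terms of $F$ are integrals of real functions. It follows that

$$
{\rm Im}\,\mathcal A_h=\mathsf T^2\,\pi\int\frac{d^2n}{4\pi}\,N_h\,\mathcal D(x)\mathcal D(y).
$$

On the cut, $-N_h\,j\cdot j'$ is the product of two Born spin factors summed over intermediate helicities. Define ${\rm Abs}\,\mathcal M^{(1)}$ by inserting ${\rm Im}\,\mathcal A_h$ in the one-loop term of Eq. (5). Then, *everywhere in $\mathfrak D$*,

$$
2\,{\rm Abs}\,\mathcal M^{(1)}_{fi}=\frac1{8\pi}\int\frac{d^2n}{4\pi}\sum_{\rm spins,\ colors}\mathcal M^{(0)}_{fn}\,\mathcal M^{(0)}_{ni}.\tag{43}
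$$

The complex poles add no absorptive part in this channel at this order, at any energy.

### B. The zero-energy limit

Let $s\to0$ at fixed angle and fixed masses. Split the $(x,y)$ quadrant where $x+y$ is a large fixed multiple of $s$. The kernels are homogeneous and locally integrable, while $\mathcal D$ and $G\mathcal D$ are bounded. The inner part therefore vanishes with $s$.

The residue terms and the singular lines of $K$ lie in $x+y\le2s$. The outer part is thus an ordinary Euclidean integral with $|d_i|\gtrsim k_1^2$. After UV subtraction, dominated convergence lets us set the external momenta to zero there. This also holds at $\mu^2=0$, since each $G_0$ comes with a factor $\mathcal D_0$ and a vertex that vanishes with $q$.

After angular averaging, $N_+\to-4x$, $N_-\to-x$ and $\kappa\to x/D$. Only the $w_{12}$ term of Eq. (7) survives. Put $I_0=\int_0^\infty\mathcal D(x)^2dx$ and $w=1-\frac14zG^2$. Then $\langle\!\langle X_+\rangle\!\rangle\to-4I_0$, $\langle\!\langle X_-\rangle\!\rangle\to-I_0$ and $\mathcal P\to\frac74I_0$, so that

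$$
\begin{aligned}
\mathcal A_h\to{}&I_0\Big[\frac38C_A\mathsf T-3h\Big(\mathsf T^2+\frac14C_A\mathsf T\Big)\Big]+C_A\mathsf T\,\mathcal D(0)\Big[\frac32+\frac{2(D-1)}D\int\mathcal D^2w\Big]\\
&-C_A\mathsf T\,\mathcal D(0)^2\,\frac{D-1}D\int\mathcal D\,\big(D-1-2x\mathcal Dw^2+zxG^3\big).
\end{aligned}\tag{44}
$$

The $\overline{\rm MS}$ subtraction is made after the $D$-dependent prefactors are included.

Reference [4] studied the helicity difference $\Xi=(\mathcal A_--\mathcal A_+)/\mathcal D_0$ at sampled energies. For SU(3) and $\mu^2>0$, Eqs. (42) and (44) give its octet and singlet parts as

$$
\Xi_8\to\frac52\frac{I_0}{\mathcal D(0)},\qquad\Xi_1\to\frac43\frac{I_0}{\mathcal D(0)},\qquad{\rm Im}\,\Xi_1=-\frac23{\rm Im}\,\Xi_8=\frac{8\pi}{27}s\,\mathcal D(0)+O(s^2).\tag{45}
$$

The last relation uses the cut averages $-2s$ and $-\frac23s$ of $N_+$ and $N_-$. The limiting ratio $\Xi_8/\Xi_1=15/8$ is independent of the masses.

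At the benchmark $m^2=\mu^2=1$, $z=\frac14$, one has $I_0/\mathcal D(0)=\frac12+\frac54\arctan\frac12$. The limits are then $2.699$ and $1.439$. Reference [4] reports $2.664$ and $1.446$ at $s=1/128$. Its value ${\rm Im}\,\Xi_1=0.00580$ at that energy compares with $0.00582$ from Eq. (45).

At the original Gribov–Zwanziger point $m=\mu=0$, we have $\mathcal D(0)=0$ and $I_0=\pi/(4m_G^2)$. The Born coefficient vanishes as $Q^2/m_G^4$, while Eq. (44) stays nonzero. Two-gluon exchange therefore overtakes the Born term when $Q^2$ falls below a scale of order $a_sm_G^2$.

## VII. Conclusions

The one-loop four-quark amplitude of the RGZ theory needs the gluon propagator only at spacelike momenta. This fact fixes the amplitude for every mass choice with a regular Euclidean propagator, and it implies elastic unitarity there. It also converts the massless limit into estimates on a real function. Those estimates prove the matching to QCD at general angle and for independently vanishing nonnegative masses, with an infrared conversion determined by two logarithmic moments.

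We have not treated real radiation, annihilation through a timelike gluon, or higher loops. Equation (43) is a one-loop statement about the elastic channel and does not establish unitarity of the full theory.

## Appendix: Comparison with the SU(3) coefficient table

The derivation above does not use the table of Ref. [4], so the two can check each other. The coefficient of a bubble $B_0(t;M_1^2,M_2^2)$ in $F$ is the double residue of the Euclidean integrands at $x=-M_1^2$, $y=-M_2^2$, summed over both orderings when the masses differ.

For two auxiliary masses, Eq. (9) gives

$$
C_A\mathcal D_0^2\,\frac{(4\mu^2-t)(84\mu^4+4\mu^2t-t^2)}{384\,\mu^4}.
$$

This equals $4c[15]$ of the octet first-spin row identically. The factor 4 is that row's prefactor in units of $g^2a_s$.

Two further entries can be compared in rational arithmetic at $\mu^2=1$, $r_-=3$, $r_+=2$, $t=-1$. The coefficient of $B_0(t;\mu^2,r_-)$ is $13C_A/2592=4c[13]$. This tests the color traces in Eq. (8). The coefficient of $B_0(t;r_-,r_+)$ is $-353C_A/288$. It equals $4c[11]$ at $s=0$, where the contributions of the other spin rows to this term cancel for opposite helicities. This entry tests $\Pi$, $\mathcal N$ and $\mathcal P$ together. All three entries are among the fourteen that were corrected in the revised version of Ref. [4], and we agree with the corrected values.
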